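\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Borel}{\mathscr{B}}
\newcommand{\Uo}{U^{\circ}_{\varepsilon R}}
\newcommand{\Fl}{\underline{F}}

\begin{document}

\title[Localized heat kernel bounds via terminal time windows]%
{A short proof of localized heat kernel upper bounds for diffusions via terminal time windows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Grigor'yan and Kajino: an on-diagonal bound
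for a diffusion killed outside an open set, together with an exit time estimate for
balls in that set, yields a heat kernel for the \emph{unkilled} diffusion inside
the set and a sub-Gaussian upper bound for it. The original proof combines two
iterations, one over nested balls and one over excursions. We replace both by a
single elementary inequality, obtained by sorting paths according to how long before
the terminal time they settle in shrinking neighborhoods of the target.
The hypotheses and the constant in the exponent are those of the original theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a diffusion on a locally compact separable metric space $(M,d)$, and let
$\mu$ be a $\sigma$-finite Borel measure on $M$. We are concerned with conditions
under which the law of $X_{t}$ has a $\mu$-density $p_{t}(x,\cdot)$, the heat kernel,
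that obeys
\begin{equation}\label{eq:UHK}
p_{t}(x,y)\leq CF_{t}(x,y)\exp\bigl(-C^{-1}(d(x,y)^{\beta}/t)^{\frac{1}{\beta-1}}\bigr).
\end{equation}
Here $\beta>1$, and one may think of $F_{t}(x,y)$ as a negative power of $t$.
The Gaussian case $\beta=2$ is familiar from the work of Li and Yau \cite{LY} on
manifolds, and the sub-Gaussian case $\beta>2$ from that of Barlow and Perkins
\cite{BP} on the Sierpi\'{n}ski gasket.

A standard route to \eqref{eq:UHK} starts from an on-diagonal bound and an estimate
of exit times from balls. If $X$ is symmetric and $p_{t}\leq Ct^{-\alpha}$ is known
on the whole space, it is enough to split the Chapman--Kolmogorov integral into
two parts and to estimate one from $x$ and the other from $y$; see
\cite[Subsection 3.2]{LS} for a recent instance. The comparison inequalities of
Grigor'yan, Hu and Lau \cite{GHL} go further, but they too depend on symmetry.
Grigor'yan and Kajino \cite{GK} showed that one needs neither symmetry nor any
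estimate outside a fixed open set $U$. Their result was applied to the Liouville
Brownian motion by Andres and Kajino \cite{AK}.

Our aim is to give a much shorter proof of that result. We state it here for the
time scale $r^{\beta}$; general scale functions are treated in Theorem \ref{thm:main}.
Below $\tau_{B}$ is the exit time from $B$, and
$\Uo:=\{y\in M\mid d(y,M\setminus U)>\varepsilon R\}$.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{thm:intro}
Let $X$ be a Hunt process on $M$ with life time $\zeta$, and let $N\subset M$ be a
Borel set such that for every $x\in M\setminus N$,
\begin{equation}\label{eq:diffusion}
\PP_{x}[X\textrm{ never visits }N\textrm{ and is continuous on }[0,\zeta)]=1.
\end{equation}
Fix $\beta>1$, constants $R,c_{F},\alpha_{F},c,\gamma\in(0,\infty)$, a non-empty open
set $U$ with $\diam U\leq R$, and a Borel function
$F:(0,R^{\beta}]\times U\times U\to(0,\infty)$. Suppose that
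\begin{gather*}
F_{s}(z,w)\leq c_{F}\Bigl(\frac{t\vee d(x,z)^{\beta}\vee d(y,w)^{\beta}}{s}\Bigr)^{\alpha_{F}}F_{t}(x,y)
\end{gather*}
for $0<s\leq t\leq R^{\beta}$ and $x,y,z,w\in U$, and that for each $x\in U\setminus N$,
\begin{align*}
\PP_{x}[X_{t}\in A,\,t<\tau_{U}]&\leq\int_{A}F_{t}(x,y)\,d\mu(y)
 &&(0<t<R^{\beta},\ A\subset U\textrm{ Borel}),\\
\PP_{x}[\tau_{B(x,r)}\leq t]&\leq c\exp\bigl(-\gamma(r^{\beta}/t)^{\frac{1}{\beta-1}}\bigr)
 &&(t>0,\ 0<r<R,\ B(x,r)\subset U).
\end{align*}
Then for each $\varepsilon\in(0,1)$ there is a Borel function
$p:(0,\infty)\times(M\setminus N)\times\Uo\to[0,\infty)$ such that $p_{t}(x,\cdot)$
is a $\mu$-density of $\PP_{x}[X_{t}\in\cdot\,]$ on $\Uo$ for all $(t,x)$, and
\begin{equation*}
p_{t}(x,y)\leq c_{\varepsilon}
\begin{cases}
F_{t}(x,y)\exp\bigl(-\gamma_{\varepsilon}(d(x,y)^{\beta}/t)^{\frac{1}{\beta-1}}\bigr)
 &\textrm{if }t<R^{\beta},\ x\in U,\\
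(\inf_{U\times U}F_{(2t)\wedge R^{\beta}})\exp\bigl(-\gamma_{\varepsilon}(R^{\beta}/t)^{\frac{1}{\beta-1}}\bigr)
 &\textrm{if }t<R^{\beta},\ x\notin U,\\
\inf_{U\times U}F_{R^{\beta}}&\textrm{if }t\geq R^{\beta}.
\end{cases}
\end{equation*}
Here $\gamma_{\varepsilon}=(\varepsilon/5)^{\frac{\beta}{\beta-1}}\gamma$, and
$c_{\varepsilon}$ is an explicit function of $\beta,c_{F},\alpha_{F},c,\gamma,\varepsilon$.
\end{theorem}

The proof in \cite{GK}, the only earlier one we know of, follows the path forward
in time and has two stages. First, an iteration over the entrance times of nested
balls gives an off-diagonal bound for the killed process \cite[Proposition 6.5]{GK}.
Then the killing is removed by summing over all returns from outside $U$, by means of
a multiple Dynkin--Hunt formula \cite[Theorem 3.3 and Proposition 6.6]{GK}.
Both stages restart the process at a random time and run it for the random time that
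remains, which calls for a variant of the strong Markov property
\cite[Proposition 3.4]{GK}.

We look backward from the terminal time instead. Take shrinking neighborhoods $G_{n}$
of a set $A$ and \emph{deterministic} windows $[t-t_{n},t]$ with $t_{n}\downarrow 0$.
A continuous path with $X_{t}\in A$ spends the whole $n$-th window in $G_{n}$ once $n$
is large. If this fails for $n$ and holds for $n+1$, the path first crosses from
$\partial G_{n}$ to $G_{n+1}$ within time $t_{n}$, and then runs as a killed process
for time exactly $t_{n+1}$. Each of the two probabilistic hypotheses bounds one of
these two pieces, and the earlier history of the path is irrelevant. The resulting
series (Theorem \ref{thm:window}) estimates the \emph{global} transition function directly.
No excursions are counted, and no off-diagonal bound for the killed process is needed.

Two ingredients have clear precedents. Playing the crossing probabilities of
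geometrically thin shells against the blow-up of $F_{s}$ as $s\downarrow 0$ is an
idea of \cite[Proof of Proposition 6.5]{GK}. Asking whether the path stays in a ball
during one final interval $[t-\delta,t]$ is a known way of localizing density
estimates for stochastic differential equations; see De Marco \cite{DeM} and
Romito \cite[Section 4]{Rom}. What we add is the observation that a nested sequence of
such intervals does the work of both stages of \cite{GK}. The criteria in
\cite[Theorem 5.4 and Section 7]{GK} for verifying the hypotheses are separate
results, which we neither use nor reprove.

Section \ref{sec:basics} fixes the setting and recalls how a measurable density is
chosen. Section \ref{sec:window} proves the inequality just described, and
Section \ref{sec:HKUB} derives from it the general form of Theorem \ref{thm:intro}.

\begin{notation}
We write $a\vee b:=\max\{a,b\}$, $a\wedge b:=\min\{a,b\}$, $\sup\emptyset:=0$ and
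$\inf\emptyset:=\infty$. The index $n$ runs over $\{0,1,2,\dots\}$.
For $x\in M$ and $A\subset M$ we put $B(x,r):=\{y\in M\mid d(x,y)<r\}$ and
$d(x,A):=\inf_{y\in A}d(x,y)$. The boundary of $A$ in $M$ is $\partial A$, and
$\Borel(A)$ is the Borel $\sigma$-field of $A$.
\end{notation}

\section{Preliminaries on Hunt processes}\label{sec:basics}

\emph{From now on, $(M,d)$ and $\mu$ are as in the introduction, $X$ is a Hunt process
on $(M,\Borel(M))$, and $N\in\Borel(M)$ satisfies \eqref{eq:diffusion} for every
$x\in M\setminus N$.} We assume neither symmetry nor conservativeness.

Let $\{\theta_{t}\}$ be the shift operators of $X$ and $\{\mathscr{F}_{t}\}$ its
minimum completed admissible filtration. The paths are right-continuous and stay at
a cemetery point outside $M$ from time $\zeta$ on. For $B\in\Borel(M)$ set
\begin{equation*}
\dot{\sigma}_{B}:=\inf\{t\geq 0\mid X_{t}\in B\},\qquad
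\tau_{B}:=\inf\{t\geq 0\mid X_{t}\notin B\}.
\end{equation*}
These are stopping times, and so is $s+\dot{\sigma}_{B}\circ\theta_{s}$ for $s\geq 0$.
We use the strong Markov property only in its usual form:
$\EE_{x}[Y\circ\theta_{\sigma}\mid\mathscr{F}_{\sigma}]=\EE_{X_{\sigma}}[Y]$ a.s.\ on
$\{\sigma<\infty\}$, for a stopping time $\sigma$ and a bounded
$\mathscr{F}_{\infty}$-measurable $Y$. See \cite[Chapter I]{BG} or
\cite[Section A.1]{CF} for these facts.

For $A\in\Borel(M)$ and an open set $G\subset M$, write
\begin{equation*}
\Pt_{t}(x,A):=\PP_{x}[X_{t}\in A],\qquad
\Pt^{G}_{t}(x,A):=\PP_{x}[X_{t}\in A,\,t<\tau_{G}].
\end{equation*}
Thus $\Pt^{G}_{t}(x,A)$ is non-decreasing in $G$ and vanishes for $x\notin G$.
By right-continuity, $t<\tau_{G}$ if and only if $X_{s}\in G$ for all $s\in[0,t]$.
Right-continuity and the monotone class theorem also show that
$(t,x)\mapsto\Pt_{t}(x,A)$ is Borel measurable.

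The next lemma is a case of Doob's classical theorem on measurable Radon--Nikodym
derivatives \cite[Chapter V, 58]{DM}. We recall the usual proof, which also
appears in \cite[Proposition 5.6]{GK}.

\begin{lemma}\label{lem:density}
Let $W\in\Borel(M)$ and let $H:(0,\infty)\times(M\setminus N)\times W\to[0,\infty)$
be Borel measurable. Suppose that
\begin{equation}\label{eq:domination}
\Pt_{t}(x,A)\leq\int_{A}H_{t}(x,y)\,d\mu(y)
\qquad(t>0,\ x\in M\setminus N,\ A\in\Borel(W)).
\end{equation}
Then there is a Borel function $p$ with $0\leq p\leq H$ everywhere such that
$p_{t}(x,\cdot)$ is a $\mu$-density of $\Pt_{t}(x,\cdot)$ on $W$ for all
$t>0$ and $x\in M\setminus N$.
\end{lemma}

\begin{proof}
Choose a Borel function $h:W\to(0,\infty)$ for which $d\nu:=h\,d\mu$ is finite on $W$.
The first $j$ members of a countable open base of $W$ generate a finite partition;
let $D_{j}(y)$ be the cell containing $y$. The functions
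$f_{j}(t,x,y):=\Pt_{t}(x,D_{j}(y))/\nu(D_{j}(y))$, with $0/0:=0$, are Borel measurable.
For fixed $(t,x)$ they converge $\nu$-a.e.\ to $d\Pt_{t}(x,\cdot)/d\nu$ by the
martingale convergence theorem. Hence $h\liminf_{j}f_{j}(t,x,\cdot)$ is a
$\mu$-density, and it is at most $H_{t}(x,\cdot)$ a.e.\ by \eqref{eq:domination}.
Take $p:=H\wedge(h\liminf_{j}f_{j})$.
\end{proof}

\section{A terminal window inequality for diffusions}\label{sec:window}

This section contains the only argument on sample paths in the paper. It involves
neither the measure $\mu$ nor any quantitative assumption on $X$.

\begin{theorem}\label{thm:window}
Let $G_{0}\supset G_{1}\supset\cdots$ be open subsets of $M$, and let $A\in\Borel(M)$
lie in the interior of $\bigcap_{n}G_{n}$. Let $t=t_{0}>t_{1}>\cdots$ be positive
numbers tending to $0$, and set
\begin{equation*}
a_{n}:=\sup_{z\in(\partial G_{n})\setminus N}\PP_{z}[\dot{\sigma}_{G_{n+1}}\leq t_{n}],
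\qquad
b_{n}:=\sup_{z\in G_{n+1}\setminus N}\Pt^{G_{n+1}}_{t_{n+1}}(z,A).
\end{equation*}
Then for every $x\in M\setminus N$,
\begin{equation}\label{eq:window}
\Pt_{t}(x,A)\leq\Pt^{G_{0}}_{t}(x,A)+\sum_{n\geq 0}a_{n}b_{n}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:diffusion} we may consider only paths that avoid $N$ and are continuous
on $[0,\zeta)$. Put $s_{n}:=t-t_{n}$, let
$\sigma_{n}:=s_{n}+\dot{\sigma}_{\partial G_{n}}\circ\theta_{s_{n}}$ be the first
visit to $\partial G_{n}$ from time $s_{n}$ on, and define
\begin{equation*}
E_{n}:=\{X_{s}\in G_{n}\textrm{ for all }s\in[s_{n},t]\},\qquad
C_{n}:=\{\sigma_{n}\leq s_{n+1},\ X_{s_{n+1}}\in G_{n+1}\}.
\end{equation*}

Suppose that $X_{t}\in A$. Then $t<\zeta$, so the path is continuous on $[0,t]$ and
$E_{n}$ occurs for all large $n$. Hence either $E_{0}$ occurs, or for some $n$ the
event $E_{n+1}$ occurs and $E_{n}$ does not. In the second case the path lies in
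$G_{n+1}\subset G_{n}$ throughout $[s_{n+1},t]$, so it lies outside $G_{n}$ at some time
in $[s_{n},s_{n+1})$. It must then meet $\partial G_{n}$ during $[s_{n},s_{n+1}]$,
and so $C_{n}$ occurs. Therefore
\begin{equation*}
\Pt_{t}(x,A)\leq\Pt^{G_{0}}_{t}(x,A)
 +\sum_{n\geq 0}\PP_{x}[C_{n}\cap E_{n+1}\cap\{X_{t}\in A\}].
\end{equation*}

Since $C_{n}\in\mathscr{F}_{s_{n+1}}$, the Markov property at time $s_{n+1}$ shows
that the $n$-th summand equals
\begin{equation*}
\EE_{x}\bigl[\mathbf{1}_{C_{n}}\Pt^{G_{n+1}}_{t_{n+1}}(X_{s_{n+1}},A)\bigr]
 \leq b_{n}\PP_{x}[C_{n}].
\end{equation*}
On $C_{n}$ we have $\sigma_{n}<\zeta$, hence $X_{\sigma_{n}}\in(\partial G_{n})\setminus N$,
and also $\dot{\sigma}_{G_{n+1}}\circ\theta_{\sigma_{n}}\leq s_{n+1}-s_{n}\leq t_{n}$.
The strong Markov property at $\sigma_{n}$ thus gives $\PP_{x}[C_{n}]\leq a_{n}$.
\end{proof}

\section{Localized upper bounds of the heat kernel}\label{sec:HKUB}

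\emph{In this section we fix a homeomorphism $\Psi:[0,\infty)\to[0,\infty)$ and constants
$c_{\Psi}\geq 1$ and $1<\beta_{1}\leq\beta_{2}$ such that}
\begin{equation}\label{eq:Psi}
c_{\Psi}^{-1}(r'/r)^{\beta_{1}}\leq\Psi(r')/\Psi(r)\leq c_{\Psi}(r'/r)^{\beta_{2}}
\qquad(0<r\leq r').
\end{equation}
Following \cite{GT,GK}, we set
\begin{equation}\label{eq:Phi}
\Phi(a,t):=\sup_{\ell>0}\Bigl\{\frac{a}{\ell}-\frac{t}{\Psi(\ell)}\Bigr\}
\qquad(a\geq 0,\ t>0).
\end{equation}
This function is non-negative, non-decreasing in $a$, and lower semi-continuous,
hence Borel measurable. It is finite by \eqref{eq:Phi-near} below.

\begin{theorem}[{cf.\ \cite[Theorem 6.2 and Remark 6.1]{GK}}]\label{thm:main}
Fix $R,c_{F},\alpha_{F},c,\gamma\in(0,\infty)$, a non-empty open set $U\subset M$ with
$\diam U\leq R$, and a Borel function $F:(0,\Psi(R)]\times U\times U\to(0,\infty)$.
Suppose that the following hold.
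\begin{itemize}[label=\textup{(DU)},align=left,leftmargin=*]
\item[\textup{(DB)}]If $0<s\leq t\leq\Psi(R)$ and $x,y,z,w\in U$, then
\begin{equation*}
F_{s}(z,w)\leq c_{F}\Bigl(\frac{t\vee\Psi(d(x,z))\vee\Psi(d(y,w))}{s}\Bigr)^{\alpha_{F}}F_{t}(x,y).
\end{equation*}
\item[\textup{(DU)}]If $0<t<\Psi(R)$, $x\in U\setminus N$ and $A\in\Borel(U)$, then
\begin{equation*}
\Pt^{U}_{t}(x,A)\leq\int_{A}F_{t}(x,y)\,d\mu(y).
\end{equation*}
\item[\textup{(P)}]If $t>0$, $x\in U\setminus N$, $0<r<R$ and $B(x,r)\subset U$, then
\begin{equation*}
\PP_{x}[\tau_{B(x,r)}\leq t]\leq c\exp(-\Phi(\gamma r,t)).
\end{equation*}
\end{itemize}
Let $\varepsilon\in(0,1)$, and put $\gamma_{\varepsilon}:=\varepsilon\gamma/5$ and
\begin{equation*}
\Fl(t):=\inf\{F_{s}(z,w)\mid t\wedge\Psi(R)\leq s\leq\Psi(R),\ z,w\in U\}.
\end{equation*}
Then there is a Borel function $p:(0,\infty)\times(M\setminus N)\times\Uo\to[0,\infty)$
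such that $p_{t}(x,\cdot)$ is a $\mu$-density of $\Pt_{t}(x,\cdot)$ on $\Uo$ for all
$(t,x)$, and everywhere
\begin{equation}\label{eq:main}
p_{t}(x,y)\leq H_{t}(x,y):=c_{\varepsilon}
\begin{cases}
F_{t}(x,y)\exp\bigl(-\Phi(\gamma_{\varepsilon}d(x,y),t)\bigr)
 &\textrm{if }t<\Psi(R),\ x\in U,\\
\Fl(t)\exp(-\Phi(\gamma_{\varepsilon}R,t))&\textrm{if }t<\Psi(R),\ x\notin U,\\
\Fl(t)&\textrm{if }t\geq\Psi(R).
\end{cases}
\end{equation}
The constant $c_{\varepsilon}$, given in \eqref{eq:constant}, depends only on
$c_{\Psi},\beta_{1},\beta_{2},c_{F},\alpha_{F},c,\gamma,\varepsilon$.
\end{theorem}

\begin{remark}\label{rmk:special}
We have $\Fl(t)\leq\inf_{U\times U}F_{(2t)\wedge\Psi(R)}$, with equality for
$t\geq\Psi(R)$, so \eqref{eq:main} contains the bound of \cite[Theorem 6.2]{GK}.
For $\Psi(r)=r^{\beta}$ one computes
$\Phi(a,t)=k_{\beta}(a^{\beta}/t)^{\frac{1}{\beta-1}}$ with
$k_{\beta}:=(\beta-1)\beta^{-\frac{\beta}{\beta-1}}$. Theorem \ref{thm:intro} is
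therefore Theorem \ref{thm:main} with $(\gamma/k_{\beta})^{\frac{\beta-1}{\beta}}$
in the role of $\gamma$.
\end{remark}

We prepare for the proof with two elementary bounds on $\Phi$. Set
$\lambda:=c_{\Psi}^{-1}4^{-\beta_{2}}\in(0,\frac{1}{4})$, so that
$\Psi(r/4)\geq\lambda\Psi(r)$ for all $r>0$ by \eqref{eq:Psi}.

\begin{lemma}\label{lem:Phi}
For $a,b,t,\rho\in(0,\infty)$ and $n\geq 0$,
\begin{align}
\Phi(2^{-n}(a+b),\lambda^{n}t)&\geq\Phi(a,t)+2^{n}b/\Psi^{-1}(t)-1,\label{eq:Phi-gain}\\
\Phi(a\rho,\Psi(\rho))&\leq a\bigl(1\vee(c_{\Psi}a)^{\frac{1}{\beta_{1}-1}}\bigr).\label{eq:Phi-near}
\end{align}
\end{lemma}

\begin{proof}
Given $\ell>0$, let $\ell':=\ell\wedge\Psi^{-1}(t)$. Then
$\Psi(4^{-n}\ell')\geq\lambda^{n}\Psi(\ell')$ and $t/\Psi(\ell')\leq t/\Psi(\ell)+1$.
Testing the supremum \eqref{eq:Phi} at $4^{-n}\ell'$ gives
\begin{equation*}
\Phi(2^{-n}(a+b),\lambda^{n}t)\geq\frac{2^{n}(a+b)}{\ell'}-\frac{t}{\Psi(\ell')}
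\geq\frac{a}{\ell}-\frac{t}{\Psi(\ell)}+\frac{2^{n}b}{\Psi^{-1}(t)}-1,
\end{equation*}
and \eqref{eq:Phi-gain} follows on taking the supremum over $\ell$.
For \eqref{eq:Phi-near} put $u:=\rho/\ell$. The quantity $au-\Psi(\rho)/\Psi(\ell)$ is
always at most $au$, and it is at most $au-c_{\Psi}^{-1}u^{\beta_{1}}\leq 0$ when
$u\geq 1\vee(c_{\Psi}a)^{\frac{1}{\beta_{1}-1}}$.
\end{proof}

We now sum the series in \eqref{eq:window}. All three cases of \eqref{eq:main}
will be read off from the result.

\begin{proposition}\label{prop:sum}
In the setting of Theorem \textup{\ref{thm:main}}, let $0<\rho\leq R$ and
$0<t\leq\Psi(\rho)$, let $A\in\Borel(\Uo)$ be non-empty, and set
$G:=\{z\in M\mid d(z,A)<\frac{3}{4}\varepsilon\rho\}\subset U$.
Suppose that $K\in[0,\infty]$ satisfies
\begin{equation}\label{eq:K}
\Pt^{U}_{s}(z,A)\leq K(\Psi(\rho)/s)^{\alpha_{F}}
\qquad(0<s\leq t,\ z\in G\setminus N).
\end{equation}
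Then for every $x\in M\setminus N$,
\begin{equation}\label{eq:sum}
\Pt_{t}(x,A)\leq\Pt^{G}_{t}(x,A)+c_{1}K\exp(-\Phi(\gamma_{\varepsilon}\rho,t)),
\end{equation}
where $c_{1}:=2c(c_{\Psi}/\lambda)^{\alpha_{F}}((q+1)/\kappa)^{q+1}$ with
$q:=\alpha_{F}\log_{2}(1/\lambda)$ and $\kappa:=\varepsilon\gamma/20$.
\end{proposition}

\begin{proof}
We may assume $K<\infty$. Apply Theorem \ref{thm:window} with
\begin{equation*}
t_{n}:=\lambda^{n}t,\qquad r_{n}:=\tfrac{1}{4}\varepsilon\rho(1+2^{1-n}),\qquad
G_{n}:=\{z\in M\mid d(z,A)<r_{n}\}.
\end{equation*}
Then $G_{0}=G$, and $\bigcap_{n}G_{n}$ is a neighborhood of $A$ because
$\inf_{n}r_{n}>0$. Put $\xi:=\rho/\Psi^{-1}(t)\geq 1$ and
$w_{n}:=r_{n}-r_{n+1}=2^{-n}\varepsilon\rho/4<R$.

Let $z\in(\partial G_{n})\setminus N$, so that $d(z,A)=r_{n}$. On $B(z,w_{n})$ we have
$r_{n+1}<d(\cdot,A)<r_{n}+w_{n}\leq\varepsilon R$. Since $A\subset\Uo$, this ball
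lies in $U\setminus G_{n+1}$, and in particular
$\dot{\sigma}_{G_{n+1}}\geq\tau_{B(z,w_{n})}$. As
$\gamma w_{n}=2^{-n}(\gamma_{\varepsilon}\rho+\kappa\rho)$, condition (P) and
\eqref{eq:Phi-gain} yield
\begin{equation*}
a_{n}\leq c\exp(-\Phi(\gamma w_{n},t_{n}))
\leq c\exp\bigl(-\Phi(\gamma_{\varepsilon}\rho,t)+1-\kappa 2^{n}\xi\bigr).
\end{equation*}
Next, $G_{n+1}\subset G\subset U$, and $\Psi(\rho)/t\leq c_{\Psi}\xi^{\beta_{2}}$ by
\eqref{eq:Psi}. Since $\lambda^{-n\alpha_{F}}=2^{nq}$ and $\alpha_{F}\beta_{2}\leq q$,
the assumption \eqref{eq:K} yields
\begin{equation*}
b_{n}\leq K\bigl(c_{\Psi}\xi^{\beta_{2}}\lambda^{-n-1}\bigr)^{\alpha_{F}}
\leq K(c_{\Psi}/\lambda)^{\alpha_{F}}(2^{n}\xi)^{q}.
\end{equation*}
Finally, $u^{q}e^{1-\kappa u}\leq((q+1)/\kappa)^{q+1}u^{-1}$ for all $u>0$.
Taking $u=2^{n}\xi\geq 2^{n}$ gives
$a_{n}b_{n}\leq 2^{-n-1}c_{1}K\exp(-\Phi(\gamma_{\varepsilon}\rho,t))$,
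and \eqref{eq:sum} follows from \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Let $c_{2}$ be the right-hand side of \eqref{eq:Phi-near} for $a=\gamma_{\varepsilon}$,
and set
\begin{equation}\label{eq:constant}
c_{\varepsilon}:=e^{c_{2}}+c_{F}\lambda^{-\alpha_{F}}(1+c_{1}).
\end{equation}
The function $\Fl$ is non-decreasing, so $H$ is Borel measurable. By
Lemma \ref{lem:density} it suffices to prove \eqref{eq:domination} for $t>0$,
$x\in M\setminus N$ and non-empty $A\in\Borel(\Uo)$.

\smallskip
\emph{Case \textup{1}: $t<\Psi(R)$ and $x\in U$.}
Partition $A$ according to the value of $d(x,\cdot)\in[0,R]$, cutting at
$\Psi^{-1}(t)$ and at the finitely many numbers $(\frac{3}{4})^{k}R$, $k\geq 1$,
that exceed it. Both sides of \eqref{eq:domination} are additive in $A$, so we may assume
that $d(x,\cdot)\leq\rho$ on $A$, where either
\begin{equation*}
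\textup{(i)}\ \ \rho=\Psi^{-1}(t),\qquad\textrm{or}\qquad
\textup{(ii)}\ \ \Psi^{-1}(t)<\rho\leq R\ \textrm{ and }\ d(x,A)\geq\tfrac{3}{4}\rho.
\end{equation*}
Let $G$ be as in Proposition \ref{prop:sum} and put $I:=\int_{A}F_{t}(x,y)\,d\mu(y)$.
For $z\in G$ we have $d(x,z)\leq 2\rho$, hence
$t\vee\Psi(d(x,z))\leq\Psi(\rho)/\lambda$. Thus (DU) and (DB) give \eqref{eq:K} with
$K=c_{F}\lambda^{-\alpha_{F}}I$. The first term on the right of \eqref{eq:sum}
vanishes under (ii), because then $x\notin G$. Under (i) it is at most $I$ by (DU), and
$1\leq e^{c_{2}}\exp(-\Phi(\gamma_{\varepsilon}\rho,t))$ by \eqref{eq:Phi-near}.
In either case
\begin{equation*}
\Pt_{t}(x,A)\leq c_{\varepsilon}I\exp(-\Phi(\gamma_{\varepsilon}\rho,t))
\leq\int_{A}H_{t}(x,y)\,d\mu(y),
\end{equation*}
the last step because $d(x,\cdot)\leq\rho$ on $A$.

\smallskip
In the two remaining cases we take $\rho=R$ and $K:=c_{F}\Fl(t)\mu(A)$.
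Since $\diam U\leq R$, condition (DB) gives
$F_{s}(z,y)\leq c_{F}(\Psi(R)/s)^{\alpha_{F}}\Fl(t)$ for $z,y\in U$ and
$0<s\leq t\wedge\Psi(R)$; in particular $\Fl(t)>0$. Hence by (DU),
\begin{equation}\label{eq:K-R}
\Pt^{U}_{s}(z,A)\leq K(\Psi(R)/s)^{\alpha_{F}}
\qquad(0<s\leq t,\ s<\Psi(R),\ z\in U\setminus N).
\end{equation}

\smallskip
\emph{Case \textup{2}: $t<\Psi(R)$ and $x\notin U$.}
By \eqref{eq:K-R}, Proposition \ref{prop:sum} applies and gives
\begin{equation}\label{eq:difference}
\Pt_{t}(x,A)\leq\Pt^{U}_{t}(x,A)
 +c_{1}c_{F}\Fl(t)\exp(-\Phi(\gamma_{\varepsilon}R,t))\mu(A).
\end{equation}
The first term on the right is zero, and $c_{1}c_{F}\leq c_{\varepsilon}$.

\smallskip
\emph{Case \textup{3}: $t\geq\Psi(R)$.}
Apply Proposition \ref{prop:sum} at time $t':=\Psi(R)/2$, and bound the first term on
the right of \eqref{eq:sum} by \eqref{eq:K-R}. This gives
$\Pt_{t'}(z,A)\leq(2^{\alpha_{F}}+c_{1})K$ for every $z\in M\setminus N$.
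Since $\Pt_{t-t'}(x,N)=0$ by \eqref{eq:diffusion}, the Markov property yields
\begin{equation*}
\Pt_{t}(x,A)=\int_{M\setminus N}\Pt_{t'}(z,A)\,\Pt_{t-t'}(x,dz)
\leq(2^{\alpha_{F}}+c_{1})K\leq c_{\varepsilon}\Fl(t)\mu(A).\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The two intermediate estimates of \cite{GK} come out as by-products.
Case 1 and $\Pt^{U}_{t}\leq\Pt_{t}$ give \cite[Proposition 6.5]{GK}.
The derivation of \eqref{eq:difference} is valid for every $x\in M\setminus N$, and
$\Fl(t)\leq\inf_{U\times U}F_{t}$, which gives \cite[Proposition 6.6]{GK}.
The global version \cite[Theorem 6.4]{GK} is deduced there from the local theorem and
the latter proposition by a covering argument, so it too can be obtained without the
multiple Dynkin--Hunt formula.
\end{remark}

\end{document}
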